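\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{A criterion for Hamiltonicity in infinite claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A locally finite connected claw-free graph on at least three vertices has a Hamilton circle if and only if its Freudenthal compactification has a closed walk through all vertices that repeats no end and no vertex with disconnected neighbourhood. This contains the infinite Oberly--Sumner theorem of Heuer and of Hamann, Lehner and Pott, and yields an infinite version of Ryj\'a\v{c}ek's closure theorem. We also extend the Oberly--Sumner theorem to all countable graphs.
\end{abstract}

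\maketitle

\section{Introduction}

Among the sufficient conditions for Hamiltonicity, those that only inspect neighbourhoods keep their meaning in infinite graphs. The starting point of this paper is a classical condition of this kind.

A graph is \emph{claw-free} if it has no induced $K_{1,3}$. We call a vertex \emph{singular} if its neighbourhood induces a disconnected graph, and \emph{regular} otherwise. A graph without singular vertices is \emph{locally connected}. Oberly and Sumner proved the following.

\begin{theorem}\cite{OS}
A finite claw-free graph on at least three vertices is Hamiltonian if it is connected and locally connected.
\end{theorem}

For an infinite graph $G$ we use the topological notion of a cycle from \cite{Di,Di2}. A \emph{Hamilton circle} is a homeomorphic copy of $S^1$ through all vertices in the space $|G|$ formed by $G$ and its ends, and $G$ is \emph{Hamiltonian} if it has one. In answer to a question of Stein \cite[Question~5.1.3]{St}, Heuer and, independently, Hamann, Lehner and Pott obtained the next theorem.

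\begin{theorem}\label{old}\cite{He,HLP}
A locally finite claw-free graph on at least three vertices is Hamiltonian if it is connected and locally connected.
\end{theorem}

Hamann, Lehner and Pott also showed that these graphs are Hamilton-connected when they are $3$-connected. Later work on locally finite claw-free graphs uses a degree condition \cite{He2} or further forbidden subgraphs \cite{HS}. For line graphs see \cite{Ge,Le}, and for general locally finite graphs see \cite{KLT,Li}.

Our main result drops local connectedness from Theorem~\ref{old} and gives a necessary and sufficient condition. The walks in it may pass through ends; they are defined in Section~2.

\begin{theorem}\label{main}
A locally finite connected claw-free graph $G$ on at least three vertices is Hamiltonian if and only if some closed walk in $|G|$ visits every vertex, and visits no end and no singular vertex more than once.
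\end{theorem}

Without singular vertices such a walk always exists: double every edge and take an Euler tour that is injective at ends \cite{Ge}. So Theorem~\ref{old} is a special case. For finite graphs, Theorem~\ref{main} follows from the closure theorem of Ryj\'a\v{c}ek \cite{Ry}, by which completing the neighbourhood of a regular vertex does not affect Hamiltonicity. We deduce that in a locally finite graph all these neighbourhoods may be completed at once, and we show by an example that this cannot be iterated infinitely often. We also reduce the question whether all $k$-connected locally finite claw-free graphs are Hamiltonian to line graphs, and we obtain local conditions that allow infinitely many singular vertices.

Our second result drops local finiteness from Theorem~\ref{old}.

\begin{theorem}\label{count}
A connected, locally connected, claw-free graph on at least three vertices is Hamiltonian if and only if it is countable.
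\end{theorem}

We do not know whether Theorem~\ref{main} holds for all countable graphs as well.

Some of our tools have earlier sources. The way we move single vertices on a cycle comes from \cite{OS}, and controlling ends by cuts that are met only twice is the method of \cite{He}. In Lemma~\ref{sep} we maximise a component as in Tutte's work on non-separating cycles \cite{Tu}.

Section~2 fixes notation and Section~3 collects tools. Theorem~\ref{main} and its corollaries are proved in Section~4, and Theorem~\ref{count} in Section~5.

\section{Basic definitions and notation}

Undefined terms are as in \cite{Di}. `Almost all' means all but finitely many, and edge sets are added modulo~$2$. Let $G$ be a connected graph. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one endvertex in $X$, and let $N_r[X]$ be the set of vertices at distance at most $r$ from $X$. Both refer to $G$ even when we work in a subgraph.

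Let $S\subseteq V(G)$ be finite. An \emph{$S$-set} is a union of a subset of $S$ and of vertex sets of components of $G-S$. For an end $\omega$, let $C(S,\omega)$ be the component of $G-S$ containing the tails of its rays. A basic neighbourhood of $\omega$ in $|G|$ consists of $C(S,\omega)$, the ends living in it, and a half-open part of each edge from $C(S,\omega)$ to $S$. If $C$ is a circle containing $S\ne\emptyset$, the components of $C\setminus S$ are its \emph{$S$-segments}.

A \emph{walk} is a continuous map from $S^1$ (a \emph{closed} walk) or from $[0,1]$ (an \emph{open} walk) to $|G|$ which is constant on no interval and runs straight through every edge it enters. Open walks join two distinct vertices, their \emph{terminals}. A single vertex also counts as a closed walk. The preimages of a vertex or end are its \emph{visits}. By continuity each edge is traversed only finitely often. The \emph{trace} of a finite family of walks is the set of edges traversed an odd number of times in total.

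Let $H$ be claw-free. The neighbourhood of a singular vertex $v$ consists of two cliques with no edge between them, the \emph{sides} of $v$. A visit, arc or circle \emph{crosses} $v$ if it passes through $v$ from one side to the other. A vertex is \emph{simplicial} if its neighbourhood is a clique. The \emph{split graph} of $H$ arises by replacing each singular vertex by two \emph{halves}, each taking the edges to one side. Every triangle of $H$ survives in it. So it is claw-free and locally connected, and all halves are simplicial.

A subgraph $H'\subseteq H$ is \emph{full} if it contains every triangle of $H$ of which it contains two edges. This relation is transitive, and full subgraphs are claw-free. A finite set of edges is \emph{neutral} in $H$ if, for every vertex $v$, it has an even number of edges from $v$ to each component of $H[N(v)]$. Triangles are neutral, and a set that is neutral in a full subgraph is neutral in $H$.

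Let $v$ have neighbours $v^-$ and $v^+$ on a circle or arc. If $v^-v^+$ is an edge, then $v$ is \emph{skippable}, and to \emph{skip} it is to replace $v^-vv^+$ by $v^-v^+$. If $v$ is not skippable, claw-freeness makes every other neighbour of $v$ adjacent to $v^-$ or $v^+$. To \emph{insert} $v$ into an edge $ab$ is to replace $ab$ by $avb$. To \emph{shift} $v$ is to skip it and insert it elsewhere. All these operations add triangles to the edge set.

\section{Toolkit}

We first quote the known results that we need.

\begin{theorem}\label{known}
Let $G$ be a locally finite connected multigraph.
\begin{enumerate}[\normalfont(i)]
\item \cite[Lemma 8.5.3]{Di} A walk can change sides of a finite cut only along an edge of the cut.
\item \cite[Thm.~2.5]{Di2} An edge set that meets all finite cuts evenly is a disjoint union of edge sets of circles.
\item \cite{DK,Ge} If all finite cuts are even, then some closed walk traverses every edge exactly once and visits no end twice.
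\end{enumerate}
\end{theorem}

\begin{theorem}\label{order}\cite[Ch.~IX]{Na}
Suppose that every point of a compact connected metrizable space with more than one point has arbitrarily small open neighbourhoods with at most two boundary points. Then the space is an arc or a circle.
\end{theorem}

Both of our Hamilton circles come from the next lemma, a variant of the limit lemma of \cite{He}.

\begin{lemma}\label{limit}
Let $G$ be countable, connected and claw-free. Let $C_0,C_1,\dots$ be circles in $|G|$, which are finite cycles unless $G$ is locally finite. Then $G$ is Hamiltonian if the following hold.
\begin{enumerate}[\normalfont(i)]
\item Every vertex lies on almost all $C_n$ with the same two edges.
\item For every end $\omega$ and finite set $S$ there are a finite set $Z$ and a $Z$-set $M$ that contains $C(Z,\omega)$ and avoids $S$, such that almost all $C_n$ have at most two edges in $\delta(M)$.
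\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subseteq|G|$ consist of all vertices, all ends, and the edges lying on almost all $C_n$. Each vertex is incident with two edges of $X$, so $X$ is Hausdorff and second countable. Enumerate the vertices as $v_0,v_1,\dots$. By claw-freeness, each graph $G-\{v_0,\dots,v_n\}$ has finitely many components. Hence every sequence in $X$ has a subsequence that lies in one closed edge or eventually enters each member of a nested sequence of such components. Nested components of this kind determine an end. So $X$ is compact, and thus metrizable.

Suppose that $X$ minus the interior of an edge $e$ is a disjoint union of two non-empty closed sets. Both contain vertices, and by compactness their vertex sets are $S$-sets for some finite $S$. For large $n$, the circle $C_n$ has two edges between them. These are incident with $S$ and so lie in $X$. One of them is not $e$, a contradiction. Thus $X$ is connected and is not an arc.

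Given $\omega$ and $S$, take $M$ from (ii). As $M$ avoids $S$, every edge leaving $M\cap C(S,\omega)$ lies in $\delta(M)$, and at most two of these edges are in $X$. This gives arbitrarily small neighbourhoods of $\omega$ with at most two boundary points. Now apply Theorem~\ref{order}.
\end{proof}

We turn to claw-free graphs.

\begin{proposition}\label{inner}
In a claw-free graph, a regular vertex $x$ remains regular if some singular or simplicial vertices are removed from its neighbourhood.
\end{proposition}

\begin{proof}
If $u\in N(x)$ is singular or simplicial, then $N(u)\cap N(x)$ is a clique. So $u$ is not an inner vertex of an induced path in $N(x)$.
\end{proof}

\begin{lemma}\label{approach}
Let $C$ be a circle, or an arc between simplicial vertices, with edges in a claw-free graph. Let $xz_0\in E(C)$, and let $z_0\dots z_k$ be an induced path in $N(x)$ whose inner vertices lie on $C$. Then we can achieve that a neighbour of $x$ on $C$ is equal or adjacent to $z_k$. For this it suffices to shift vertices of $\{x,z_1,\dots,z_{k-1}\}$ into edges of $C$ incident with this set.
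\end{lemma}

\begin{proof}
We use induction on $k$ and may assume $k\ge2$. Then $x$ and $z_1$ are not simplicial, so each has two neighbours on $C$. If $x$ is not skippable, there is nothing to do. Otherwise it suffices to make $xz_1$ an edge of $C$, so suppose it is not one. If $z_1$ is skippable, shift it into $xz_0$. If not, then $x$ is adjacent to a neighbour $z$ of $z_1$ on $C$, and we shift $x$ into $z_1z$.
\end{proof}

Let $H$ be a full subgraph of a locally finite connected claw-free graph $G$. A \emph{configuration} in $H$ is a set of disjoint circles in $|G|$, and possibly one further disjoint arc between simplicial vertices of $H$, which have their edges in $H$ and together cross all singular vertices of $H$. Its \emph{parts} are its members and the vertices of $H$ that they do not cover.

\begin{lemma}\label{extend}
Let $C$ be a member of a configuration in $H$, namely the arc if there is one. Let $x\in V(C)$ have a neighbour in $H-V(C)$. Suppose that every other member with a skippable vertex has three vertices outside $N_2[x]$. Then adding a neutral set of edges within $N_3[x]$ gives a configuration in which $C$ has gained a neighbour of $x$ and has swallowed one whole part that meets $N_2[x]$. Apart from this, only vertices of $N_2[x]$ are shifted, within $C$ or from other members to $C$.
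\end{lemma}

\begin{proof}
Each component of $H[N_H(x)]$ contains a neighbour of $x$ on $C$. Apply Lemma~\ref{approach} to a shortest path in this graph from such a neighbour to a vertex $y\notin C$. Now $y$ is adjacent to both endvertices of an edge $xx^+$ of $C$. If $y$ is uncovered, insert it there. If $y$ lies on a circle with an edge $yy'$ such that $xy'\in E(H)$, replace $xx^+$ and $yy'$ by $x^+y$ and $xy'$. This adds two triangles and merges that circle into $C$.

Otherwise $y$ is skippable, and we shift it into $xx^+$. Its old circle now has an edge $y^-y^+$ inside $N_H(y)$. Repeat the first paragraph with $y$ in the role of $x$. Each time this fails, we shift a further neighbour of $y$ to $C$. That neighbour is not $y^-$ or $y^+$, since for these the merge is possible. As $y$ has finite degree, we eventually succeed. All changes are neutral, so all singular vertices remain crossed.
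\end{proof}

\section{Locally finite claw-free graphs}

In this section $G$ is locally finite, connected and claw-free, with at least three vertices. We first take the given walk apart into disjoint circles, and then merge these in an order that keeps control of the ends.

We often use the following consequence of compactness. If two walks share no end, then for every $r$ only finitely many vertices of one are within distance $r$ of the other.

A \emph{system} is a finite family of walks, at most one of them open, that together visit no end twice. Suppose we add and delete finitely many traversals without changing the parity of their number at any vertex. Then we again have the traversals of a system, with the same terminals and ends. Indeed, cut the walks at all visits to the vertices concerned, and apply Euler's theorem to the resulting finite multigraph of subwalks. If the trace changes by a neutral set, we speak of a \emph{neutral change}.

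A \emph{piece} is a full subgraph $H$ of $G$, not necessarily connected, together with a walk $P$ in $|G|$ that has its edges in $H$ and satisfies the following.
\begin{itemize}
\item $P$ visits exactly the vertices of $H$, and visits no end twice.
\item $P$ visits each singular vertex of $H$ once, and crosses it.
\item If $P$ is open, its terminals are simplicial in $H$ and are visited once.
\end{itemize}
We call $H$ open or closed according to $P$. Its non-terminal vertices are its \emph{inner} vertices, and they form the set $H^\circ$.

\begin{lemma}\label{tidy}
Let $H$ be a full subgraph of $G$. Suppose that a system in $H$ visits almost all vertices of $H$, that its terminals are simplicial, and that almost all singular vertices are visited once and crossed. Then a neutral change turns it into the walks of finitely many disjoint pieces, which are induced subgraphs of $H$ and cover almost all its vertices.
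\end{lemma}

\begin{proof}
Suppose that a singular vertex or terminal $v$ has two traversals $va$ and $vb$ into the same component of its neighbourhood. Replace them by $ab$, or delete them if $a=b$. This does not raise the number of traversals from any vertex into any component of its neighbourhood. After finitely many such steps, each terminal is visited once, and each singular vertex is either unvisited or visited once and crossed. Add the unvisited regular vertices as trivial walks.

If two walks share a vertex, combine them. If two walks contain adjacent regular non-terminal vertices, combine them by traversing the edge between these twice. When neither is possible, the walks are disjoint, and by Proposition~\ref{inner} every regular vertex is still regular in the subgraph induced by its walk. These subgraphs are the pieces.
\end{proof}

The next lemma is the heart of the proof. It makes two parts of a walk disjoint without exchanging any ends between them.

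\begin{lemma}\label{sep}
Let $(H,P)$ be a piece. Cut $P$ into two open walks $P_1,P_2$, at one singular vertex if $P$ is open and at two singular vertices if it is closed. Then $H$ has edge-disjoint full subgraphs $H_1,H_2$ which share only the cutting vertices, such that a neutral change turns $P_i$ into a system in $H_i$ satisfying the hypotheses of Lemma~\ref{tidy}.
\end{lemma}

\begin{proof}
We work in the split graph $K$ of $H$. Let $V_i\subseteq V(K)$ be the set of endvertices of the edges of $P_i$. Then $V_1\cup V_2=V(K)$, and only finitely many vertices of $V_1$ are within any given distance of $V_2$. Call the halves and the terminals of $P$ \emph{tips}. A tip is simplicial and is incident with exactly one traversal. Every other vertex is incident with an even number of traversals of each $P_i$.

We shall find a set $R$, differing finitely from $V_1$ and containing the same tips, and reroute $P_1$ into $K[R]$ and $P_2$ into $K-R$ without changing any parities in $K$. Such changes are neutral in $H$. The images of $K[R]$ and $K-R$ in $H$ are then as required, because only finitely many edges leave $R$. In components of $K$ that avoid $V_1\cap V_2$ we let $R$ agree with $V_1$. We treat the finitely many other components separately, and from now on write $K$ for one of them.

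Each component of $K[V_2]$ contains or is adjacent to a vertex of $V_1$, so there are finitely many of them. Add finitely many vertices to $V_2$ to get a connected set $Z$, and let $Z'$ consist of $Z$ and its neighbours. Only finitely many traversals of $P_1$ meet $Z'$. Let $T$ be the set of vertices incident with an odd number of these. Thus $T\cap Z'$ is the set of tips in $V_1\cap Z'$.

Call a subgraph \emph{odd} if it contains an odd number of vertices of $T$. Call a set $R$ \emph{feasible} if it contains $T\cup(V(K)\setminus Z')$, the set $R\cap Z'$ is finite, and $K[R]$ has no odd component. The set $V_1$ is feasible. A feasible set is \emph{optimal} if $|R\cap Z'|$ is minimum.

Let $R$ be optimal and $r\in(R\cap Z')\setminus T$. As $R-r$ is not feasible and $K$ is claw-free, $r$ divides its component of $K[R]$ into exactly two components, both odd. Its neighbours in these form two cliques, the \emph{$R$-sides} of $r$. In particular $r$ is not simplicial, so $R$ has the same tips as $V_1$. Moreover, $r$ is within distance $|R\cap Z'|$ of the finite set $T\cup N_K(Z')$. Hence there are only finitely many optimal sets, and for each of them $K-R$ has finitely many components.

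\setcounter{claim}{0}
\begin{claim}
For some optimal $R$, the set $Z\setminus R$ is empty or lies in one component $O$ of $K-R$.
\end{claim}

We may choose an optimal $R$ and a component $O$ of $K-R$ meeting $Z$, with $O$ maximal under inclusion among all such choices. Then:
\begin{itemize}
\item[$(*)$] If $r\in(R\cap Z')\setminus T$ has a neighbour in $O$, no vertex $z\notin R\cup O$ has neighbours in both $R$-sides of $r$.
\end{itemize}
For otherwise $R-r+z$ is optimal and avoids the connected set $O+r$.

Suppose the claim fails for $R$ and $O$. As $Z$ is connected, it has an edge $xw$ with $x\in N(O)\subseteq R$ and $w\notin O\cup N(O)$. Then $x$ is not simplicial, so $x\notin T$. Let $A,B$ be its $R$-sides and put $Y=N(x)\cap O$. Every vertex of $N(x)\setminus R$ is adjacent to all of $A$ or to all of $B$. By $(*)$ we may assume that $w$ is equal or adjacent to every vertex of $B$ and to no vertex of $A$. As there is no claw at $x$, all edges between $Y$ and $A$ are present.

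Some $y\in Y$ has a neighbour $b\in B$. If not, claw-freeness makes every vertex of $N(x)\setminus(R\cup O)$ adjacent to all of $B$, and so by $(*)$ to nothing in $A$. Then no edge within $N(x)$ leaves $A\cup Y$, although $K$ is locally connected.

The vertex $b\in Z'$ has the non-adjacent neighbours $y$ and $w$, so $b\notin T$. One of its $R$-sides is $B-b+x$; let $B'$ be the other. No vertex of $B'$ is equal or adjacent to $w$. This is clear if $w\in B$, and otherwise follows from $(*)$ for $b$. As there is no claw at $b$, the vertex $y$ is adjacent to all of $B'$.

Deleting $x$ and $b$ divides their component of $K[R]$ into an odd component containing $A$, an odd component containing $B'$, and a remainder. The remainder attaches to $x$ and $b$ only through the clique $B-b$. So it is connected or empty, and it is not odd. Since $y$ joins the two odd components, $R-x-b+y$ is feasible. This contradicts optimality and proves the claim.

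\medskip
Replace the traversals of $P_1$ that meet $Z'$ by paths in $K[R]$ pairing up $T$. Delete the finitely many traversals of $P_2$ that meet $R$. The vertices whose parity this changes lie in $V_2\setminus R\subseteq O$, because $R$ contains no tip of $V_2$. Pair them up by paths in $O$.
\end{proof}

Repeated use of the last two lemmas dissolves a walk into circles.

\begin{lemma}\label{skeleton}
Let $H_0$ be a closed piece containing all vertices of $G$. Then there is a set $F\subseteq E(H_0)$, and for every finite set $S$ a finite set $\mathcal P$ of edge-disjoint pieces in $H_0$, with the following properties.
\begin{enumerate}[\normalfont(i)]
\item The sets $H^\circ$ with $H\in\mathcal P$ are disjoint, avoid $S$ and cover almost all vertices. Each cut $\delta(H^\circ)$ is finite, and all edges of $F$ at $H^\circ$ lie in $H$.
\item For $H\in\mathcal P\cup\{H_0\}$, the set $F\cap E(H)$ is the edge set of a configuration in $H$ without skippable vertices. It has an arc exactly if $H$ is open, and this arc joins the terminals.
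\item If $A$ is the union of some but not all components of such an $H$, and is non-empty, then there is a set $M\subseteq H^\circ$ such that $\delta(M)$ is finite and $|F\cap E(A)\cap\delta(M)|$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the single piece $H_0$, and treat the vertices of $G$ one after another. If the current vertex $v$ is an inner vertex of a piece $H$, replace $H$ as follows.

If $v$ is regular in $H$, replace each passage $avb$ by an $a$--$b$ path in $N_H(v)$. This change is neutral. Then apply Lemma~\ref{tidy} to $H-v$. (If $H$ is a single vertex, discard it.)

If $v$ is singular and $H$ is open, apply Lemma~\ref{sep} at $v$, and then Lemma~\ref{tidy} to $H_1$ and $H_2$.

If $v$ is singular and $H$ is closed, delete regular neighbours of $v$ one at a time as above. By neutrality $v$ stays singular in its piece, so eventually it has a singular neighbour $v'$ there. Apply Lemma~\ref{sep} at $v$ and $v'$, and then Lemma~\ref{tidy}.

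At every stage we have finitely many edge-disjoint pieces. They cover almost all vertices and meet only in terminals, and each terminal lies in exactly two of them. Their walks together visit no end twice, so the cuts $\delta(H^\circ)$ are finite. A treated vertex is never inner again. Let $\mathcal P$ be the set of pieces once $S$ has been treated.

Once a vertex $v$ and all its neighbours have been treated, $v$ lies in no piece or in two pieces that are single edges. So the total traces converge to a set $F$ in which all degrees are $0$ or $2$, and (i) holds. For every piece $(H,P)$ that occurs, we have:
\begin{itemize}
\item[$(\dagger)$] On any finite set of edges, $F\cap E(H)$ agrees with the trace of $P$ plus some set neutral in $H$.
\end{itemize}
Hence $F\cap E(H)$ has one edge at each terminal, and one edge from each singular vertex to each of its sides. Every vertex of degree $2$ in $F$ was singular when it became a terminal, so its two neighbours in $F$ are non-adjacent.

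By $(\dagger)$ for $H_0$ and Theorem~\ref{known}, $F$ is the edge set of a family of edge-disjoint circles. These share no vertex. Suppose two of them share an end $\omega$. At a late stage, $\omega$ lies in the closure of a set $H^\circ$ that misses a vertex of each circle. Then both circles have two edges in $\delta(H^\circ)$, but $F$ has at most two edges there. So the circles are disjoint, and (ii) follows.

For (iii), choose traversals by $P$ of an edge in $A$ and of an edge outside $A$. Let $I$ be a stretch of $P$ strictly between them, and let $M$ be the set of vertices visited by $I$. Since $I$ shares no end with the rest of the walks, $\delta(M)$ is finite and only finitely many visits to $M$ lie outside $I$. Exactly one traversal in $A$ joins a visit in $I$ to a visit outside $I$. Each further visit to $M$ is incident with zero or two traversals in $A$. So the number of traversals of $E(A)\cap\delta(M)$ is odd. A neutral set meets $E(A)\cap\delta(M)$ evenly, and $(\dagger)$ gives (iii).
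\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A Hamilton circle is a walk of the required kind. Conversely, let such a walk be given. At each singular vertex that it does not cross, delete the edges to the unused side. These vertices become simplicial, and regular vertices stay regular by Proposition~\ref{inner}. So we obtain a closed piece $H_0$ spanning $G$. Take $F$ from Lemma~\ref{skeleton}.

\setcounter{claim}{0}
\begin{claim}
Let $H$ be as in Lemma~\ref{skeleton}(ii), and consider a configuration in $H$ that differs from $F\cap E(H)$ by a neutral set. Then $H$ becomes connected if we join every two vertices on a common member.
\end{claim}

Otherwise there is an $A$ as in Lemma~\ref{skeleton}(iii) which contains every member that it meets. Each member has an even number of edges in $\delta(M)$, as $M$ contains no terminal. Since neutral sets meet $E(A)\cap\delta(M)$ evenly, this contradicts (iii) and proves the claim.

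In particular, if $F$ has no edge in $H$, then $H$ is connected and locally connected. In that case it has a triangle as soon as it has three vertices.

Claim~1 also lets us \emph{grow} a member $C$, which must be the arc if there is one, whenever no other member has a skippable vertex. Lemma~\ref{extend} then swallows other members whole or leaves them alone. Applying it repeatedly along paths given by Claim~1, we can make $C$ contain any given finite set of vertices of $H$.

We now maintain a configuration in $H_0$ with a \emph{main circle} $C$. Initially $C$ is a circle of $F$, or a triangle if $F=\emptyset$. If $G$ is finite, growing $C$ finishes the proof. So let $V(G)=\{v_0,v_1,\dots\}$. We proceed in stages. Between stages, all members other than $C$ will be circles of $F$.

The main circle will never lose a vertex. Every change will either add a triangle on uncovered vertices or apply Lemma~\ref{extend} at a vertex with a neighbour off $C$. Consequently:
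\begin{itemize}
\item[$(\ddagger)$] Once $N_4[v]\subseteq V(C)$, the edges of $C$ at $v$ never change.
\end{itemize}

At stage $n$ put $S=\{v_0,\dots,v_n\}$, and grow $C$ to contain $N_4[S]$. Let $U$ consist of $S$ and the endvertices of all edges changed so far. Take $\mathcal P$ from Lemma~\ref{skeleton} for the set $N_1[U]$. A piece of $\mathcal P$ that meets $U$ is a single edge. So the configuration agrees with $F$ at all vertices of infinite pieces.

In each infinite piece $H\in\mathcal P$ choose a \emph{core}. This is the arc if $H$ is open. Otherwise it is a circle of $F$ in $H$, or a new triangle if there is no such circle. As $C$ contains $v_0$, it can meet $H^\circ$ only in the core.

Let $Z$ consist of the endvertices of all edges in the cuts $\delta(H^\circ)$ of infinite pieces, and of all vertices that are inner in no infinite piece. This set is finite; put $k=|Z|$. Grow each core within its piece $H$ until it contains $V(H)\cap N_{3k+4}[Z]$ and three further vertices.

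Now \emph{mark} the parts of the configuration in $H_0$ that meet $Z$. There are at most $k$ of them. They include $C$, contain all cores, and cover $N_{3k+4}[Z]$. Every unmarked part lies in some set $H^\circ$. The \emph{territory} of a marked part consists of its vertices and of the sets $H^\circ$ whose cores it contains. The territories partition $V(G)$, each is a union of parts, and edges between them have their endvertices in $Z$.

We merge the marked parts into $C$. When a part is swallowed, its territory joins that of $C$, and so does every vertex shifted to $C$. Inductively, after $j$ steps every edge between territories has an endvertex in $N_{3j}[Z]$. If another marked part remains, Claim~1 gives an edge of $H_0$ leaving the territory of $C$. Its endvertex $x$ in that territory lies in $N_{3j+1}[Z]$, hence on a marked part, hence on $C$. Any other member with a skippable vertex contains a core, so Lemma~\ref{extend} applies at $x$. It swallows a marked part and shifts only vertices of $N_{3j+3}[Z]$.

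After fewer than $k$ steps, $C$ has swallowed all marked parts. This ends the stage. Put $Z'=N_{3k}[Z]$.

During the merging, only vertices of $Z'$ were shifted, no edge at $S$ changed, and each swallowed circle was placed in a single edge of $C$. Therefore, for each infinite piece $H$, all vertices of $C$ in $H^\circ\setminus Z'$ lie in one $S$-segment $I(H)$. Given an end $\omega$, choose $H$ with $C(Z',\omega)\subseteq H^\circ$. Let $M$ consist of the vertices of $I(H)$ and of all sets $\widetilde H^\circ\setminus Z'$ with $I(\widetilde H)=I(H)$. Then $M$ is a $Z'$-set that contains $C(Z',\omega)$ and avoids $S$, and $C$ has exactly two edges in $\delta(M)$. Since $N_4[Z']\subseteq V(C)$, this remains so by $(\ddagger)$.

Thus the main circles at the ends of the stages satisfy both conditions of Lemma~\ref{limit}.
\end{proof}

We come to the corollaries. The first is the infinite version of Ryj\'a\v{c}ek's theorem.

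\begin{corollary}\label{closure}
Let $G'$ arise from $G$ by adding any set of edges whose endvertices have a common regular neighbour in $G$. Then $G$ is Hamiltonian if and only if $G'$ is.
\end{corollary}

\begin{proof}
As $G\subseteq G'\subseteq G^2$, the two graphs have the same ends. So a Hamilton circle of $G$ is one of $G'$. Given a Hamilton circle of $G'$, replace each new edge by a path through a common regular neighbour, and apply Theorem~\ref{main}.
\end{proof}

For the other corollaries, let $K$ be the split graph of $G$. Let $\widehat G$ arise from $K$ by joining the two halves of each singular vertex by a new edge, a \emph{link}. It has the same ends as $G$.

\begin{lemma}\label{links}
Each of the following implies that $G$ is Hamiltonian.
\begin{enumerate}[\normalfont(i)]
\item Some closed walk in $|\widehat G|$ repeats no end and no link, and visits every regular vertex of $G$ and a half of every singular vertex.
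\item Some set $D$ meets all finite cuts of $\widehat G$ evenly, and the endvertices of each link $e\notin D$ are joined by a path $P_e$ in $K+D$, where every vertex lies on only finitely many $P_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Contract the links. Each singular vertex now has at most one crossing visit. Keep that visit, or any one visit if there is none, and discard its other visits. An edge at a singular vertex lies in only one maximal clique. So a maximal run of discarded visits lies in a clique together with the two visits flanking it, and can be cut short. Now Theorem~\ref{main} applies.

(ii) The paths $P_e$ show that $K+D$ is connected and has the same ends as $\widehat G$, and that its finite cuts extend to finite cuts of $\widehat G$. Double its edges outside $D$. Then Theorem~\ref{known}(iii) gives a walk as in (i).
\end{proof}

Each of the next two corollaries contains Theorem~\ref{old}. Their finite versions follow from \cite{Ry}, and conditions like the second were studied for finite graphs in \cite{TX}.

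\begin{corollary}
If any two edges of $G$ are connected by a sequence of triangles in which consecutive triangles share an edge, then $G$ is Hamiltonian.
\end{corollary}

\begin{proof}
Here $K$ is connected, so every finite set of links lies in a finite sum of cycles of $\widehat G$. By compactness, some set $D$ contains all links and meets all finite cuts evenly. Apply Lemma~\ref{links}(ii).
\end{proof}

\begin{corollary}\label{holes}
Suppose that, for some $\ell$, every singular vertex of $G$ lies on an induced cycle of length between $4$ and $\ell$ with at most three singular vertices. Then $G$ is Hamiltonian.
\end{corollary}

\begin{proof}
These cycles lift to cycles of $\widehat G$ with at most three links each. The lifts cover all links, and each vertex lies on finitely many of them. Given finitely many lifts, take a sum of some of them with as many links as possible. It contains at least half the links of each of them. By compactness, some possibly infinite sum $D$ of lifts misses at most one link of every lift. Apply Lemma~\ref{links}(ii).
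\end{proof}

The number three is best possible: take the line graph of $K_{2,3}$ with a pendant edge added at each vertex of degree two. Finite $3$-connected claw-free graphs in which every singular vertex lies on an induced $4$-cycle are Hamiltonian \cite{LSZ}. We leave open whether this extends to locally finite graphs.

\begin{corollary}
Let $k\ge2$. If all locally finite $k$-connected line graphs are Hamiltonian, then so are all locally finite $k$-connected claw-free graphs.
\end{corollary}

\begin{proof}
Let $G$ be $k$-connected. A component of $K$ that consists of halves only is a finite clique. Contract all these components in $\widehat G$, and extend each remaining edge of $K$ to a $K_{k+1}$ using new vertices. Call the result $\Gamma$.

A cut of $\Gamma$ with fewer than $k$ edges consists of links. If both its sides contained an edge, both would contain a link or a regular vertex of $G$. The cut would then correspond to a separator of $G$ with fewer than $k$ vertices. So $L(\Gamma)$ is $k$-connected, and has a Hamilton circle.

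Follow the vertices shared by consecutive edges of $\Gamma$ on this circle. As $\Gamma$ and $L(\Gamma)$ have the same ends, we get a closed walk in $|\Gamma|$ that repeats no edge and no end, and visits an endvertex of every edge. Map the new vertices of each $K_{k+1}$ to an endvertex of its original edge, expand the contracted cliques, and add detours of length two along edges of $K$. This gives a walk as in Lemma~\ref{links}(i).
\end{proof}

Ryj\'a\v{c}ek's \emph{closure} is obtained by completing neighbourhoods of regular vertices until all regular vertices are simplicial. It has no induced $K_4^-$, the graph $K_4$ minus an edge. The next example shows that Corollary~\ref{closure} does not extend to the closure.

\begin{proposition}
There is a non-Hamiltonian locally finite connected claw-free graph whose closure is complete.
\end{proposition}

\begin{proof}
For $j\in\mathbb Z_3$ take a ray $a^j_0a^j_1\dots$, where the three rays share only their first vertex. Extend each of their edges to a triangle by a new vertex. For every $j$ and every $i\ge1$, add new vertices $u,v,w$ with a $4$-cycle $a^j_iuvw$, pendant edges at $u$ and $w$, and the edge $e=va^{j+1}_i$. Let $G$ be the line graph of this graph $\Gamma$.

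Since $G$ has one end, a Hamilton circle would give a spanning double ray. The pendant edges force it to pass from $uv$ to $vw$ either directly or through $e$. Put $e$ into class $j+1$ in the first case and into class $j$ in the second. Put all other edges of $\Gamma$ constructed for $j$ into class $j$. The double ray changes class only between edges at the common vertex of the rays, hence finitely often. So it cannot cover three infinite classes.

In the closure, any two cliques with two common vertices span a clique. Therefore the edges of $\Gamma$ that meet a given triangle of $\Gamma$ form a clique, and then so do all edges that meet the rays. This clique absorbs in turn $uv$, the edges at $u$ and $v$, and the edges at $w$.
\end{proof}

Every singular vertex of this graph lies on an induced cycle of length at least four with three singular vertices. So the bound $\ell$ in Corollary~\ref{holes} is needed as well.

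\section{Countable locally connected claw-free graphs}

In this section $G$ is countably infinite, connected, locally connected and claw-free. Deleting one vertex of infinite degree can make infinitely many vertices singular, and we begin by describing how.

A \emph{prism} is an induced subgraph formed by two disjoint cliques $\{x_0,x_1,\dots\}$ and $\{y_0,y_1,\dots\}$ and the edges $x_iy_i$. Omitting finitely many indices leaves a \emph{tail} of the prism. A finite set $S$ is \emph{clean} if all components of $G-S$ are infinite and every singular vertex of $G-S$ lies in a prism in $G-S$.

\begin{lemma}\label{clean}
Every finite set $S$ is contained in a clean set.
\end{lemma}

\begin{proof}
Suppose that infinitely many singular vertices of $G-S$ lie in no prism of $G-S$. Each has a neighbour in $S$. By claw-freeness and Ramsey's theorem, infinitely many of them form a clique $\{x_0,x_1,\dots\}$. One side of $x_i$ avoids this clique. As $x_i$ is regular in $G$, some vertex $y_i$ of that side has a neighbour in $S$. Now $y_i$ is adjacent to $x_j$ only for $j=i$. So the $y_i$ are distinct, and infinitely many of them form a clique too. This gives a prism, a contradiction.

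Add the finitely many exceptional vertices to $S$, and then add the finitely many finite components that remain. By Proposition~\ref{inner} the resulting set is clean.
\end{proof}

Let $S$ be clean, let $D$ be a component of $G-S$, and let $C$ be a finite cycle. A \emph{$D$-move} first skips some vertices of $D$, possibly none. It then replaces an edge that has an endvertex in $D$ by a path whose inner vertices lie in $D$, are not on the cycle, and include the skipped ones. Such a move keeps all edges of $C$ within $S$, and does not increase $|E(C)\cap\delta(M)|$ for any $S$-set $M$.

A vertex of $C$ in $D$ is \emph{live} for $D$ if it is not skippable or has a neighbour on $C$ that lies in $D$.

\begin{lemma}\label{step}
If $x$ is live for $D$ and $y\in N(x)\cap D$, then finitely many $D$-moves make $y$ live.
\end{lemma}

\begin{proof}
We stop as soon as $y$ is live. Until then, $y$ is off $C$ or is skippable with both its neighbours on $C$ outside $D$. To \emph{put} a vertex into an edge means to insert or shift it there.

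\smallskip\noindent\textbf{Case 1.} \emph{The vertex $x$ is not skippable.}
Put $y$ into an edge at $x$.

\smallskip\noindent\textbf{Case 2.} \emph{An induced path in $N(x)\cap D$ joins $y$ to a neighbour of $x$ on $C$.}
Using Lemma~\ref{approach}, insert the inner vertices of this path that are off $C$ next to $x$, one after another. Then put $y$ next to $x$ in the same way.

\smallskip\noindent\textbf{Case 3.} \emph{Neither case applies.}
Then $x$ is skippable, has a neighbour $x^+\in D$ on $C$, and is singular in $G-S$. So $x=x_0$ for a prism in $D$, and $x_1$ and $y_0$ lie on different sides of $x$. Below, $l,m,i$ are distinct large indices. There are two steps.

\emph{Step A} creates an edge $x_lx_m$ on $C$. If $x^+$ is on the side of $x_1$, replace $xx^+$ by $xx_lx_mx^+$. Now let $x^+$ be on the side of $y_0$. If $y_0$ is on $C$ and is not skippable, then one of its neighbours $y_0^+$ on $C$ is adjacent to infinitely many $y_j$. Replace $y_0y_0^+$ by $y_0y_lx_lx_my_my_0^+$; this leaves $x$ skippable. Otherwise put $y_0$ into $xx^+$, unless $xy_0$ is already on $C$, and replace $xy_0$ by $xx_lx_my_my_0$.

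\emph{Step B} makes $y$ live, and uses only that $C$ has an edge $x_lx_m$. If $y$ is on the side of $x_1$, put it into $x_lx_m$. Now let $y$ be on the side of $y_0$. If $xy_0\in E(C)$, or if $x$ or $y_0$ is on $C$ and is not skippable, put $y$ into an edge at $x$ or $y_0$. Otherwise those of $x,y,y_0$ that are on $C$ are skippable, and no two of them are consecutive. Skip them and replace $x_lx_m$ by $x_lxyy_0y_ix_ix_m$, omitting $y$ if $y=y_0$.
\end{proof}

So if $D$ has a live vertex, $D$-moves can bring any finite subset of $D$ onto $C$. They can also create an edge of $C$ inside the clique $\{x_0,x_1,\dots\}$ of any given prism in $D$. For this, make $x_0$ live and apply the procedure to $x_0$ and some $x_l\notin C$, using the given prism and stopping after Step~A in Case~3.

A \emph{frame} is a pair $(C,S)$ where $S$ is clean, $|S|\ge3$, and $C$ is a finite cycle containing $S$ and more than $|S|$ vertices of each component of $G-S$. Each component then contains an edge of $C$, and hence a live vertex. A frame $(C',S')$ \emph{extends} $(C,S)$ if $S\subseteq S'$, the cycle $C'$ contains all edges of $C$ within $S$, and
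\[|E(C')\cap\delta(M)|\le|E(C)\cap\delta(M)|\quad\text{for every $S$-set }M.\]
This relation is transitive. By Lemma~\ref{step}, every frame $(C,S)$ has an extension $(C',S')$ for every clean $S'\supseteq S$.

The next two lemmas provide the two conditions of Lemma~\ref{limit}.

\begin{lemma}\label{freeze}
For every frame $(C,S)$ and every $v\in S$, there is an extension $(C',S')$ in which both neighbours of $v$ on $C'$ lie in $S'$.
\end{lemma}

\begin{proof}
Remove a maximal independent set from $N(v)\setminus S$ five times in succession. Each of these sets has at most two vertices. Take an extension $(C',S')$ such that $S'$ contains them all. Orient $C'$, and suppose that $q=v^+\notin S'$. Then $q$ has a neighbour in each of the five sets. Choose three of these, $q_1,q_2,q_3$, different from $v^-$ and $q^+$.

If some $q_i$ is skippable, shift it into $vq$. If some $q_i^+$ is adjacent to $q$, replace $vq$ and $q_iq_i^+$ by $vq_i$ and $qq_i^+$. Otherwise all three $q_i^-$ are adjacent to $q$, so two of them are adjacent to each other. Say these are $q_1^-$ and $q_2^-$, where $q_1$ comes before $q_2$ when starting from $v$. Replace $vq$, $q_1^-q_1$, $q_2^-q_2$ by $vq_1$, $q_1^-q_2^-$, $qq_2$.

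In each case we get a cycle on the same vertices that keeps the edge $v^-v$, and the other neighbour of $v$ is now in $S'$. As $q$ and the $q_i$ lie in one component of $G-S$, we still have an extension. Repeat this with the opposite orientation.
\end{proof}

\begin{lemma}\label{segments}
Every frame $(C,S)$ has an extension $(C',S')$ in which each component of $G-S'$ meets only one $S$-segment of $C'$.
\end{lemma}

\begin{proof}
Take a clean set $T\supseteq V(C)$. In each component $D$ of $G-S$, choose a finite connected set that contains $T\cap D$ and meets all components of $G-T$ inside $D$. Let $R$ be the union of these sets.

If $x\in R$ is singular in $G-S$, fix a prism in $G-S$ with $x=x_0$ and put $Z_x=\{y_0\}$. Otherwise choose a finite connected set $Z_x\subseteq N(x)\setminus S$ containing $N(x)\cap R$ and a maximal independent subset of $N(x)\setminus S$. Let $S'$ be a clean set containing $T$, $R$ and all $Z_x$. For adjacent $x,y\in R$, the path in Case~2 of Lemma~\ref{step} can then be chosen with its inner vertices in $S'$.

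We change $C$ by $D$-moves, for components $D$ of $G-S$. Call a component $X$ of $G-T$ \emph{untouched} if $C$ avoids it. Call it \emph{finished} if
\begin{enumerate}[(a)]
\item $C$ contains $X\cap S'$ and more than $|S'|$ vertices of each component of $G-S'$ inside $X$, and
\item all vertices of $C$ in $X\setminus S'$ lie in one $S$-segment.
\end{enumerate}
Initially all components are untouched. A finished component $X$ stays finished as long as we place vertices of $X\setminus S'$ only into edges with an endvertex in $X\setminus S'$.

If $C$ meets $X$ in a single subpath with at least two vertices, we can finish $X$ by $X$-moves. Indeed, such moves keep $|E(C)\cap\delta(X)|=2$.

We can also finish $X\subseteq D$ if $C$ meets it in a single vertex $u$ that is live for $D$. Run the procedure of Lemma~\ref{step} in $D$ from $u$ to a neighbour in $X$, and stop as soon as $C$ has a second vertex in $X$. Only vertices of $T\cup X$ have been moved, because $N(u)\subseteq T\cup X$ and any prism through $u$ has a tail in $X$. Either $C$ now meets $X$ in a single subpath, or Step~A has inserted $y_lx_lx_my_m$ and left $u$ skippable. In the latter case, shifting $u$ into $x_lx_m$ gives a single subpath. So we can finish $X$ as before.

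Now let $r\in R\cap D$. As $C$ has more than $|S|$ vertices in $T\cap D$, one of them is live for $D$. Apply Lemma~\ref{step} along a path in $R$ from this vertex to $r$, with two modifications.

First, suppose Case~3 occurs and the fixed prism has a tail in a finished component. Let $D'$ be the component of $G-S'$ containing a tail. By (a), it has a live vertex. Instead of performing Step~A, create an edge $x_lx_m$ inside $D'$ by $D'$-moves.

Second, suppose a move enters an untouched component $X$. Then it either inserts one vertex of $X$ next to a vertex of $D$, or is part of Step~A and inserts one path with at least two vertices into $X$. (In Step~B only $y$ can lie in an untouched component, because $x$ and $y_0$ have neighbours in the tail.) Finish $X$ as above, and start the run towards $r$ afresh.

Apart from the finishing of components, every vertex outside $S'$ that we move is placed into an edge at its own component of $G-S'$. So finished components stay finished, and there are only finitely many restarts. Hence we can bring all of $R$ onto $C$. Then $T\subseteq V(C)$ and all components of $G-T$ are finished, which gives the required frame.
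\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The vertices on a circle form a discrete subspace of it, so a Hamiltonian graph is countable. For the converse we may assume by \cite{OS} that $G$ is infinite.

The empty set is clean. Starting from a triangle, Lemma~\ref{step} thus puts every finite set on a cycle, so a frame exists by Lemma~\ref{clean}. Let $V(G)=\{v_0,v_1,\dots\}$. In step $n$, extend the current frame so that its clean set contains $v_n$, apply Lemma~\ref{freeze} to $v_n$, and then apply Lemma~\ref{segments}. The two edges at $v_n$ never change afterwards.

Let an end $\omega$ and a finite set be given. Consider an application of Lemma~\ref{segments} in which $S$ contains this set. Let $I$ be the $S$-segment of $C'$ that meets $C(S',\omega)$. The vertices of $I$ and of all components of $G-S'$ meeting $I$ form an $S'$-set $M$ that avoids $S$. The cycle $C'$ has exactly two edges in $\delta(M)$, so all later cycles have at most two. By Lemma~\ref{limit}, $G$ is Hamiltonian.
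\end{proof}

\end{document}
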